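\documentclass[a4paper,reqno]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}

\title[A short proof of the classification for $N$-Liouville equations]{A short proof of the classification of solutions to weighted $N$-Liouville equations in $\mathbb{R}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geq2$ and $-1<\alpha\leq0$. The finite-mass solutions of
\[
-\Delta_Nu=|x|^{N\alpha}e^u\quad\text{in }\R^N
\]
form an explicit radial family, up to translations when $\alpha=0$. For $N\geq3$ this is a theorem of Ciraolo, Esposito and Li, the case $\alpha=0$ being due to Esposito.

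We give a short proof which works directly with weak solutions and uses neither regularity theory nor an asymptotic expansion at infinity. Both are replaced by a sharp upper bound for the $N$-energy in large balls. Beyond the basic calculus of Sobolev functions, we use only the Euclidean isoperimetric theorem and Morrey's inequality on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta_Nu=|x|^{N\alpha}e^u&\text{in }\R^N,\\
\int_{\R^N}|x|^{N\alpha}e^u\,dx<+\infty,
\end{cases}
\end{equation}
where $N\geq2$, $\alpha>-1$ and $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. The unknown $u$ lies in $W^{1,N}_{\rm loc}(\R^N)$ and the equation is understood in the sense of distributions. A direct computation shows that
\begin{equation}\label{eq:U}
U_{\alpha,\lambda}(x)=\log\frac{c_N(\alpha+1)^N\lambda^{N-1}}{\bigl(1+\lambda|x|^{\frac{N(\alpha+1)}{N-1}}\bigr)^N},\qquad c_N=N\Bigl(\frac{N^2}{N-1}\Bigr)^{N-1},
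\end{equation}
is a solution for each $\lambda>0$.

In the plane, Chen and Li \cite{CL91,CL95} classified the solutions for $-1<\alpha\leq0$, and Prajapat and Tarantello \cite{PT} did so for all $\alpha>-1$. In higher dimensions, Esposito settled the case $\alpha=0$ in \cite{E18} and computed the mass of any solution for all $\alpha>-1$ in \cite{E21}. Ciraolo, Esposito and Li then obtained the classification for $N\geq3$ and $-1<\alpha\leq0$ \cite[Theorem 1.2]{CEL}. Our purpose is to give a simpler proof of their theorem. It covers $N=2$ as well.

\begin{theorem}\label{thm:main}
Let $N\geq2$ and $-1<\alpha\leq0$, and let $u\in W^{1,N}_{\rm loc}(\R^N)$ solve \eqref{eq:main}. Then $u=U_{\alpha,\lambda}(\,\cdot-x_0)$ for some $\lambda>0$ and $x_0\in\R^N$, with $x_0=0$ if $\alpha\neq0$.
\end{theorem}

The proof in \cite{CEL} shows that a $P$-function is constant, by means of a Bochner-type identity for the metric $|x|^{2\alpha}|dx|^2$. For $\alpha<0$, two further proofs have since appeared. Xue and Zhu \cite{XZ}, who also treat anisotropic operators, combine a Pohozaev identity with the weighted isoperimetric inequality of Lu, Shen, Xue and Zhu \cite{LSXZ}. The latter paper already contains the classification for solutions that are bounded above and whose mass does not exceed that of \eqref{eq:U}. Dai, Duan, Gui and Li \cite[Section 6]{DDGL} prove that solutions are bounded above, and conclude from the known value of the mass and an earlier classification result. All these proofs depend, directly or through the value of the mass, on the expansions
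\begin{equation}\label{eq:asym}
u=-\gamma\log|x|+O(1),\qquad \nabla u=-\gamma\frac{x}{|x|^2}+o\Bigl(\frac1{|x|}\Bigr)\qquad\text{as }|x|\to\infty.
\end{equation}
Here $\gamma>0$ is defined by $N\omega_N\gamma^{N-1}=\int_{\R^N}|x|^{N\alpha}e^u\,dx$, and $\omega_N$ is the volume of the unit ball. Much of the difficulty lies in \eqref{eq:asym}. Its proof calls for Brezis--Merle estimates, Serrin's local theory, $C^1$ estimates and a blow-down argument; see \cite{E18,E21,XZ}.

We keep the classical plan of playing the isoperimetric inequality against the Pohozaev identity, which goes back to Lions \cite{L}, Kesavan and Pacella \cite{KP}, and Chanillo and Kiessling \cite{CK}, and which is followed in \cite{E18,XZ}. Our observation is that \eqref{eq:asym} is not needed for it. The one-sided estimate
\begin{equation}\label{eq:growth}
\limsup_{R\to\infty}\frac1{\log R}\int_{B_R}|\nabla u|^N\,dx\leq N\omega_N\gamma^N
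\end{equation}
is enough, and it follows in a few lines by truncating $u$ at its infimum over $B_R$. Once the Pohozaev identity is averaged over the radii between $1$ and $R$, \eqref{eq:growth} and Young's inequality give the sharp upper bound for the mass. This forces equality in the isoperimetric inequality for almost every level set, and the theorem follows.

Several other ingredients are borrowed, although we prove what we need. The differential inequality for level sets follows Talenti \cite{T} and Ding's lemma in \cite{CL91}, and the argument for concentricity is in the spirit of Brothers and Ziemer \cite{BZ}. The radial substitution that removes the weight is familiar from weighted Sobolev and isoperimetric inequalities, see for instance \cite{ABCMP}. Morrey's inequality on spheres is used as in Gehring's oscillation lemma \cite{G}, and deriving Pohozaev identities from domain variations is standard. Capacity estimates relating the mass to the logarithmic decay rate appear in the recent papers \cite{CMR,LTW}. Moreover, for sign-changing weights, Liu, Tang and Wang \cite{LTW} replace \eqref{eq:asym} by $W^{1,N}$ convergence along a sequence of annuli. They obtain it by a compactness argument, for $C^1$ solutions that are bounded above.

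Section \ref{sec:pre} computes the energy between two levels of $u$ and removes the weight. Section \ref{sec:mass} proves \eqref{eq:growth} and the bound for the mass. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

From now on $N$, $\alpha$ and $u$ are as in Theorem \ref{thm:main}. We set
\[
\beta=\alpha+1\in(0,1],\qquad N'=\frac N{N-1},\qquad \sigma=N\omega_N,\qquad M_0=c_N\omega_N=\sigma(NN')^{N-1},
\]
\[
f=|x|^{N\alpha}e^u,\qquad M=\int f=\sigma\gamma^{N-1}.
\]
Integrals with no domain are over $\R^N$, suprema and infima are essential ones, and constants $C$ do not depend on the radius $R$. We write $r=|x|$, and denote by $u_r$ and $\nabla_{\tan}u$ the radial derivative and the tangential part of the gradient. Since $f\in L^1(\R^N)$, mollification shows that
\begin{equation}\label{eq:weak}
\int|\nabla u|^{N-2}\nabla u\cdot\nabla\varphi=\int f\varphi
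\end{equation}
for every bounded $\varphi\in W^{1,N}(\R^N)$ with compact support.

We use the following textbook facts, in which $\operatorname{Per}$ is the perimeter.
\begin{itemize}
\item \emph{Coarea formula} \cite[Theorem 3.40]{AFP}. If $w\in W^{1,1}_{\rm loc}(\R^N)$ and $s<t$, then $\int_{\{s<w<t\}}|\nabla w|=\int_s^t\operatorname{Per}(\{w>\tau\})\,d\tau$.
\item \emph{Isoperimetric theorem} \cite[Theorem 14.1]{M}. If $0<|E|<\infty$, then $\operatorname{Per}(E)^{N'}\geq\kappa|E|$, where $\kappa=N\sigma^{1/(N-1)}$. Equality holds only if $E$ is a ball up to a null set.
\item \emph{Morrey's inequality on $\Sph$.} Since $N>\dim\Sph$, every $w\in W^{1,N}(\Sph)$ has a continuous representative, and $\max w-\min w\leq C\|\nabla w\|_{L^N(\Sph)}$.
\end{itemize}

The first lemma says that truncations of $u$ can be used in \eqref{eq:weak}, with no contribution from infinity.

\begin{lemma}\label{lem:energy}
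For all $s<t$,
\begin{equation}\label{eq:energy}
\int_{\{s<u<t\}}|\nabla u|^N=\int_s^t\Bigl(\int_{\{u>\tau\}}f\Bigr)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(\tau)=(1+e^{-\tau/(N-1)})^{1-N}$ satisfies $0<\psi,\psi'<1$ and $\psi^N=e^\tau(\psi')^{N-1}$. Let $\eta=\min\{1,(2-|x|/R)^+\}$ and
\[
I_R=\int\eta^N\psi'(u)|\nabla u|^N,\qquad J_R=N\int\eta^{N-1}\psi(u)|\nabla u|^{N-1}|\nabla\eta|.
\]
Taking $\varphi=\eta^N\psi(u)$ in \eqref{eq:weak} gives $I_R\leq M+J_R$. Since $|\nabla\eta|^N\leq CR^{-N\beta}|x|^{N\alpha}$, H\"older's inequality gives
\[
J_R\leq NI_R^{1/N'}\Bigl(\int e^u|\nabla\eta|^N\Bigr)^{1/N}\leq CR^{-\beta}(M+J_R)^{1/N'}.
\]
Hence $J_R\to0$ as $R\to\infty$. Now let $T(\tau)=\min\{(\tau-s)^+,t-s\}$. Since $0\leq T\leq C\psi$, the choice $\varphi=\eta^NT(u)$ yields
\[
\Bigl|\int_{\{s<u<t\}}\eta^N|\nabla u|^N-\int\eta^NfT(u)\Bigr|\leq CJ_R.
\]
Let $R\to\infty$ and use monotone convergence. By Fubini's theorem, $\int fT(u)$ is the right-hand side of \eqref{eq:energy}.
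\end{proof}

To remove the weight, define
\begin{equation}\label{eq:v}
v(y)=u(x)-N\log\beta,\qquad y=|x|^\alpha x.
\end{equation}
The map $x\mapsto y$ stretches the radial direction by $\beta|x|^\alpha$ and the tangential directions by $|x|^\alpha$. Therefore $dy=\beta|x|^{N\alpha}dx$ and
\begin{equation}\label{eq:change}
e^v\,dy=\beta^{1-N}f\,dx,\qquad |\nabla v|^N\,dy=\beta^{1-N}\bigl(u_r^2+\beta^2|\nabla_{\tan}u|^2\bigr)^{N/2}dx\leq\beta^{1-N}|\nabla u|^N\,dx.
\end{equation}
The last inequality is where the assumption $\alpha\leq0$ enters. In particular $\nabla v\in L^N_{\rm loc}(\R^N)$, and $v\in W^{1,N}_{\rm loc}(\R^N)$ because a point is removable for Sobolev functions. Lemma \ref{lem:energy} and \eqref{eq:change} give
\begin{equation}\label{eq:energy-v}
\int_{\{s<v<t\}}|\nabla v|^N\leq\int_s^tm(\tau)\,d\tau\quad\text{for all }s<t,\qquad\text{where }m(t)=\int_{\{v>t\}}e^v.
\end{equation}

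\section{The total mass}\label{sec:mass}

The goal of this section is the bound $\int e^v\leq M_0$. Subsection \ref{sec:level} applies the isoperimetric inequality to the level sets of $v$, Subsection \ref{sec:growth} proves \eqref{eq:growth}, and Subsection \ref{sec:poho} combines \eqref{eq:growth} with a Pohozaev inequality.

\subsection{A differential inequality for the level sets}\label{sec:level}
Set
\[
V(t)=|\{v>t\}|,\qquad p(t)=\operatorname{Per}(\{v>t\}),\qquad z(t)=\bigl(m(t)/M_0\bigr)^{1/(N-1)}.
\]
Then $V(t)\leq e^{-t}m(t)<\infty$, and $z$ is bounded and nonincreasing with $z(+\infty)=0$. Derivatives of monotone functions are taken pointwise almost everywhere.

\begin{lemma}\label{lem:level}
We have
\begin{align}
e^tV\leq\kappa^{-1}e^tp^{N'}&\leq-M_0(z^N)'&&\text{for a.e. }t,\label{eq:chain}\\
M_0z^{N-1}(1-z)&\leq e^tV&&\text{for every }t,\label{eq:V}\\
1-z&\leq-Nz'&&\text{for a.e. }t\text{ with }z(t)>0.\label{eq:ode}
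\end{align}
Moreover, $v$ and $u$ are bounded above.
\end{lemma}

\begin{proof}
Note that $|\{s<v<t\}|\leq e^{-s}(m(s)-m(t))$. By the coarea formula, H\"older's inequality and \eqref{eq:energy-v},
\[
\int_s^tp\leq\Bigl(\int_s^tm\Bigr)^{1/N}\bigl(e^{-s}(m(s)-m(t))\bigr)^{1/N'}.
\]
Dividing by $t-s$ and letting $s\uparrow t$, we get $e^tp^{N'}\leq-m^{1/(N-1)}m'=-\kappa M_0(z^N)'$ for a.e.\ $t$, where we used $M_0^{1/(N-1)}=N'\kappa$. Together with the isoperimetric inequality, this is \eqref{eq:chain}. By Fubini's theorem, \eqref{eq:chain} and the monotonicity of $z$,
\[
M_0z(t)^{N-1}-e^tV(t)=\int_{\{v>t\}}(e^v-e^t)=\int_t^\infty e^\tau V(\tau)\,d\tau\leq M_0z(t)^N.
\]
This is \eqref{eq:V}, and \eqref{eq:ode} follows from \eqref{eq:chain} and \eqref{eq:V}.

If $z$ were positive everywhere, \eqref{eq:ode} would give $z'\leq-\frac1{2N}$ for a.e.\ large $t$. This is impossible for a nonnegative nonincreasing function. Thus $m(t)=0$ for some $t$, that is, $v\leq t$.
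\end{proof}

\subsection{Growth of the energy}\label{sec:growth}
The next lemma is our substitute for \eqref{eq:asym}.

\begin{lemma}\label{lem:growth}
The function $u$ is locally bounded, and $\displaystyle\limsup_{R\to\infty}\frac1{\log R}\int_{B_R}|\nabla u|^N\leq M\gamma$.
\end{lemma}

\begin{proof}
For a.e.\ $r$, the trace of $u$ on $\partial B_r$ belongs to $W^{1,N}(\partial B_r)$, so it is continuous and has a minimum $\mu(r)$. The function $\varphi=\min\{(\mu(r)-u)^+,1\}\chi_{B_r}$ is admissible in \eqref{eq:weak}, which gives $-\int|\nabla\varphi|^N=\int f\varphi\geq0$. Hence $\varphi=0$, that is,
\begin{equation}\label{eq:min}
u\geq\mu(r)\quad\text{in }B_r.
\end{equation}
With Lemma \ref{lem:level}, this shows that $u$ is locally bounded.

Fix $R>1$ and put
\[
k=\inf_{B_R}u,\qquad w=(u-k)^+,\qquad A=\|\nabla w\|_{L^N(\R^N)}.
\]
Denote by $\bar w(r)$ and $\bar u(r)$ the mean values over $\partial B_r$. In $B_R$ we have $w=u-k$, so $\bar w(1)=\bar u(1)-k$. Lemma \ref{lem:energy}, with $s=k$ and $t>\sup u$, then gives
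\begin{equation}\label{eq:A}
\int_{B_R}|\nabla u|^N\leq A^N\leq M(\sup u-k)=M\bar w(1)+C.
\end{equation}
For a.e.\ $r>R$ we have $\mu(r)\leq k$ by \eqref{eq:min}, so $w$ vanishes somewhere on $\partial B_r$. By Morrey's inequality and scaling,
\[
\bar w(r)^N\leq Cr\int_{\partial B_r}|\nabla w|^N.
\]
Integrating against $dr/r$, we find $r_0\in(R,2R)$ with $\bar w(r_0)\leq CA$. On the other hand, by H\"older's inequality,
\[
\bar w(1)-\bar w(r_0)\leq\frac1\sigma\int_{B_{2R}\setminus B_1}\frac{|\nabla w|}{|x|^{N-1}}\leq\sigma^{-1/N}A\,(\log2R)^{1/N'}.
\]
Insert these two bounds in \eqref{eq:A} and note that $M\sigma^{-1/N}=(M\gamma)^{1/N'}$. It follows that either $A\leq1$ or
\[
A^{N-1}\leq(M\gamma\log2R)^{1/N'}+C.
\]
In both cases $A^N\leq(M\gamma+o(1))\log R$ as $R\to\infty$.
\end{proof}

\subsection{The upper bound for the mass}\label{sec:poho}
For $R>1$ let $D_R=B_R\setminus B_1$, and let $\zeta=\zeta(r)$ be the logarithmic cut-off
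\[
\zeta=1\ \text{ in }B_1,\qquad\zeta=1-\frac{\log r}{\log R}\ \text{ in }D_R,\qquad\zeta=0\ \text{ outside }B_R.
\]
Formally, the following inequality comes from testing the equation with $\zeta\,x\cdot\nabla u$. Convexity allows us to do this without second derivatives.

\begin{lemma}\label{lem:poho}
Let $Q=|\nabla u|^{N-2}u_r^2-\frac1N|\nabla u|^N$. Then $\displaystyle\frac1{\log R}\int_{D_R}Q\leq N\beta M$ for every $R>1$.
\end{lemma}

\begin{proof}
Let $X=\zeta x$. For small $\varepsilon>0$, the map $\Phi_\varepsilon=\mathrm{id}+\varepsilon X$ is bi-Lipschitz and is the identity outside $B_R$. Set $u_\varepsilon=u\circ\Phi_\varepsilon$. Since $u$ is locally bounded, $u_\varepsilon-u$ is admissible in \eqref{eq:weak}, and the convexity of $\xi\mapsto|\xi|^N$ gives
\begin{equation}\label{eq:convex}
\frac1{N\varepsilon}\int_{B_R}\bigl(|\nabla u_\varepsilon|^N-|\nabla u|^N\bigr)\geq\int f\,\frac{u_\varepsilon-u}\varepsilon.
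\end{equation}
We let $\varepsilon\downarrow0$ on each side. By a change of variables,
\[
\int_{B_R}|\nabla u_\varepsilon|^N=\int_{B_R}\frac{|(\mathrm{Id}+\varepsilon H_\varepsilon)\nabla u|^N}{\det(\mathrm{Id}+\varepsilon H_\varepsilon)},\qquad H_\varepsilon=DX\circ\Phi_\varepsilon^{-1}.
\]
The symmetric matrices $H_\varepsilon$ are uniformly bounded and converge a.e.\ to $DX=\zeta\,\mathrm{Id}+r^{-1}\zeta'\,x\otimes x$. By dominated convergence, the left-hand side of \eqref{eq:convex} tends to
\[
\int\Bigl(|\nabla u|^{N-2}\,DX\,\nabla u\cdot\nabla u-\frac1N|\nabla u|^N\operatorname{div}X\Bigr)=\int r\zeta'Q=-\frac1{\log R}\int_{D_R}Q.
\]
Next, $(u_\varepsilon-u)/\varepsilon=X\cdot\int_0^1(\nabla u)\circ\Phi_{\tau\varepsilon}\,d\tau$. The last integral tends to $\nabla u$ in $L^N(B_R)$, as one sees by approximating $\nabla u$ with continuous fields. Also $|fX|\leq C|x|^{N\alpha+1}$, which lies in $L^{N'}(B_R)$ because $\alpha>-1$. So the right-hand side of \eqref{eq:convex} tends to
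\[
\int fX\cdot\nabla u=\int_{\Sph}\int_0^Rr^{N\beta}\zeta\,\partial_r(e^u)\,dr\,d\theta=-\int f\,(N\beta\zeta+r\zeta')\geq-N\beta M.
\]
The integration by parts leaves no term at $r=0$ since $e^u$ is bounded, and the last step uses $\zeta\leq1$ and $\zeta'\leq0$.
\end{proof}

\begin{proposition}\label{pro:mass}
We have $\gamma\leq NN'\beta$. Equivalently, $\int e^v=\beta^{1-N}M\leq M_0$.
\end{proposition}

\begin{proof}
Taking $\varphi=\zeta$ in \eqref{eq:weak}, we get
\begin{equation}\label{eq:flux}
-\frac1{\log R}\int_{D_R}|\nabla u|^{N-2}\frac{u_r}r=\int f\zeta\longrightarrow M\qquad\text{as }R\to\infty.
\end{equation}
By $(u_r+\gamma/r)^2\geq0$ and Young's inequality,
\[
-2\gamma|\nabla u|^{N-2}\frac{u_r}r\leq|\nabla u|^{N-2}u_r^2+|\nabla u|^{N-2}\frac{\gamma^2}{r^2}\leq Q+\frac{N-1}N|\nabla u|^N+\frac2N\,\frac{\gamma^N}{r^N}.
\]
Integrate over $D_R$, divide by $\log R$ and let $R\to\infty$. Since $\int_{D_R}\gamma^Nr^{-N}=M\gamma\log R$, it follows from \eqref{eq:flux} and Lemmas \ref{lem:growth} and \ref{lem:poho} that
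\[
2M\gamma\leq N\beta M+\frac{N-1}NM\gamma+\frac2NM\gamma.
\]
This is $\gamma\leq NN'\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to examine the case of equality in Lemma \ref{lem:level}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the level sets of $v$ are balls of explicit radius.} Let $\ell=z(-\infty)$. By Proposition \ref{pro:mass}, $0<\ell\leq1$. Integrating \eqref{eq:chain} over $\R$ gives
\[
M_0\ell^{N-1}=\int e^v=\int_\R e^tV\,dt\leq-M_0\int_\R(z^N)'\,dt\leq M_0\ell^N.
\]
Hence $\ell=1$ and both inequalities are equalities. The second equality means that the monotone function $z^N$ is absolutely continuous. The first means that equality holds throughout \eqref{eq:chain} for a.e.\ $t$. Consequently \eqref{eq:V} and \eqref{eq:ode} are equalities too.

Let $b=\sup v$. Then $-Nz'=1-z$ on $(-\infty,b)$ and $z(b)=0$, so for $t<b$
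\[
z(t)=1-e^{(t-b)/N},\qquad V(t)=M_0e^{-b}\bigl(e^{(b-t)/N}-1\bigr)^{N-1}.
\]
Define $\lambda>0$ by $c_N\lambda^{N-1}=e^b$, and $\rho(t)>0$ by $V=\omega_N\rho^N$. The last formula becomes
\begin{equation}\label{eq:rho}
1+\lambda\rho(t)^{N'}=e^{(b-t)/N},\qquad\text{that is,}\qquad B_{\rho(t)}=\{U_{0,\lambda}>t\}.
\end{equation}
By the equality case of the isoperimetric theorem, for a.e.\ $t<b$ the set $\{v>t\}$ is a ball $B_{\rho(t)}(y_t)$, up to a null set.

\smallskip
\emph{Step 2: the balls are concentric.} Differentiating \eqref{eq:rho} gives $|\rho'|=\rho/(NN'z)$. Since $m=\sigma(NN'z)^{N-1}$ and $p=\sigma\rho^{N-1}$ a.e., we obtain
\[
m|\rho'|^N=p|\rho'|=-V'\qquad\text{a.e.\ in }(-\infty,b).
\]
Fix two levels $s<t<b$ whose level sets are balls. Let $S=\{s<v<t\}$ and $h=\rho(\min\{\max\{v,s\},t\})$. As $V$ is continuous, $|S|=V(s)-V(t)$. The coarea formula and \eqref{eq:energy-v}, both valid on every subinterval of $(s,t)$, give
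\[
\int_S|\nabla h|=\int_s^tp|\rho'|=|S|,\qquad\int_S|\nabla h|^N\leq\int_s^tm|\rho'|^N=|S|.
\]
Thus equality holds in H\"older's inequality, and $|\nabla h|=1$ a.e.\ in $S$. Since $\nabla h=0$ a.e.\ outside $S$, the function $h$ is $1$-Lipschitz in $\R^N$. It equals $\rho(t)$ in $B_{\rho(t)}(y_t)$ and $\rho(s)$ outside the larger ball $B_{\rho(s)}(y_s)\supset B_{\rho(t)}(y_t)$. Therefore
\[
\rho(s)-\rho(t)\leq\operatorname{dist}\bigl(B_{\rho(t)}(y_t),\R^N\setminus B_{\rho(s)}(y_s)\bigr)=\rho(s)-\rho(t)-|y_s-y_t|.
\]
So all the balls have the same center $x_0$, and \eqref{eq:rho} shows that $v=U_{0,\lambda}(\,\cdot-x_0)$. If $\alpha=0$, then $u=v$ and we are done.

\smallskip
\emph{Step 3: the center is the origin if $\alpha<0$.} We now know that $v$ solves \eqref{eq:main} with $\alpha=0$. By Lemma \ref{lem:energy} applied to $v$, \eqref{eq:energy-v} is an equality for all $s<t$. Hence the inequality in \eqref{eq:change} is an equality a.e. Since $\beta<1$, this forces $\nabla_{\tan}u=0$ a.e. Thus $u$ and $v$ are radial, and $x_0=0$. Finally, by \eqref{eq:v},
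\[
u(x)=U_{0,\lambda}(|x|^\alpha x)+N\log\beta=U_{\alpha,\lambda}(x).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo and M. R. Posteraro, \emph{Some isoperimetric inequalities on $\R^N$ with respect to weights $|x|^\alpha$}, J. Math. Anal. Appl. 451 (2017), 280--318.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem{CMR} G. Catino, D. D. Monticelli and A. Roncoroni, \emph{Quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}, arXiv:2606.14513.

\bibitem{CK} S. Chanillo and M. K.-H. Kiessling, \emph{Conformally invariant systems of nonlinear PDE of Liouville type}, Geom. Funct. Anal. 5 (1995), 924--947.

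\bibitem{CL91} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{CL95} W. Chen and C. Li, \emph{What kinds of singular surfaces can admit constant curvature?}, Duke Math. J. 78 (1995), 437--451.

\bibitem{CEL} G. Ciraolo, P. Esposito and X. Li, \emph{On the classification of solutions to a class of $N$-Liouville equations in $\R^N$}, arXiv:2604.10050.

\bibitem{DDGL} W. Dai, L. Duan, C. Gui and Y. Li, \emph{Non-radial solutions for the quasi-linear H\'enon type $N$-Laplacian Liouville equation}, arXiv:2607.24012.

\bibitem{E18} P. Esposito, \emph{A classification result for the quasi-linear Liouville equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 35 (2018), 781--801.

\bibitem{E21} P. Esposito, \emph{Isolated singularities for the $n$-Liouville equation}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 137.

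\bibitem{G} F. W. Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{KP} S. Kesavan and F. Pacella, \emph{Symmetry of positive solutions of a quasilinear elliptic equation via isoperimetric inequalities}, Appl. Anal. 54 (1994), 27--37.

\bibitem{L} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Appl. Anal. 12 (1981), 267--272.

\bibitem{LTW} Y. Liu, Z. Tang and H. Wang, \emph{Sharp signed mass and rigidity for critical Finsler--Liouville equations}, arXiv:2610.26930.

\bibitem{LSXZ} G. Lu, Y. Shen, J. Xue and M. Zhu, \emph{Weighted anisotropic isoperimetric inequalities and existence of extremals for singular anisotropic Trudinger--Moser inequalities}, Adv. Math. 458 (2024).

\bibitem{M} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

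\bibitem{PT} J. Prajapat and G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.

\bibitem{T} G. Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. (4) 120 (1979), 159--184.

\bibitem{XZ} J. Xue and M. Zhu, \emph{Classification of solutions to the singular Liouville's equation associated with the $N$ Finsler Laplacian}, arXiv:2605.13447.

\end{thebibliography}

\end{document}
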